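# Nonnegative Ternary Forms and Power Substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonnegative circuit polynomial becomes a sum of squares when every variable is replaced by a suitable power of itself. Reznick considered whether all nonnegative forms behave in this way and found a counterexample in five variables. We prove that the answer is positive for ternary forms of every degree, with no assumption on their zeros. Equivalently, a bivariate polynomial is nonnegative on the positive quadrant if and only if it is a sum of squares of polynomials in roots of the two variables. No denominator is needed. We also show that odd exponents do not suffice, and that the conclusion holds for positive definite forms in any number of variables.

## 1. Introduction

A real form is *nonnegative* if it takes no negative value, and it is *SOS* if it is a sum of squares of forms. Hilbert [7] showed that the two notions differ already for ternary sextics. The usual remedy is a denominator, which always exists by Artin's theorem [1]. A power of $x_1^2+\cdots+x_n^2$ is enough for positive definite forms, by Reznick [15], and for all nonnegative ternary forms, by Scheiderer [16].

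Circuit polynomials suggest another remedy. Write $f(x^k)$ for the *power substitution* $f(x_1^k,\ldots,x_n^k)$. If $f$ is a sum of nonnegative circuit polynomials, then $f(x^k)$ is a sum of binomial squares for large $k$. This fact rests on work of Hurwitz [8], Reznick [14], Iliman and de Wolff [9], and Powers and Reznick [12]. Wang [19] made it the main tool in his proof that decompositions into circuit polynomials need no cancellation. The idea is that dilating the support changes nothing on the positive orthant, but creates lattice points from which squares can be built.

As recounted in [12, Section 4], Reznick considered whether every nonnegative form becomes SOS in this way, and found that the Horn form in five variables never does. A classical local argument gives counterexamples in four variables (see Section 6). Neither obstruction applies to ternary forms. Bodirsky, Kummer and Thom [4] proved that a single $k$ works for all nonnegative polynomials with a given support exactly when these form a spectrahedral shadow. By [17], no single $k$ works for all ternary sextics, but this decides nothing about an individual form. Two questions remain:

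1. Does every nonnegative ternary form become SOS after some power substitution?
2. Which exponents are needed, and what survives in more variables?

To our knowledge, the first question has been open in every degree from six on. Our main contribution answers it.

**Theorem 1.1.** *A polynomial $f\in\mathbb R[x_1,x_2]$ is nonnegative on the positive quadrant if and only if $f(x_1^k,x_2^k)$ is SOS for some even $k>0$. In particular, for every nonnegative ternary form $F$ there is a $k>0$ such that $F(x_1^k,x_2^k,x_3^k)$ is SOS.*

The difficulty lies in the zeros of $f$, especially those at infinity, which may be arbitrarily degenerate. When there are no zeros, the number of variables plays no role.

**Theorem 1.2.** *For every positive definite form $F$ there is a $k>0$ such that $F(x^k)$ is SOS.*

The next theorem marks the limits of Theorem 1.1. Part (i) is new, while (ii) and (iii) follow quickly from known results.

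**Theorem 1.3.**

(i) *There is a nonnegative ternary sextic $F$ such that $F(x^k)$ is not SOS for any odd $k$.*

(ii) *For each even degree $2d\ge6$, the least possible $k$ is unbounded over nonnegative ternary forms of degree $2d$.*

(iii) *If $n\ge4$ and $2d\ge6$, or if $n\ge5$ and $2d\ge4$, then some nonnegative form of degree $2d$ in $n$ variables is not SOS after any power substitution.*

So Reznick's question is now decided for every number of variables and every degree, except for quaternary quartics.

The proof uses dilation twice. First, circuit polynomials give the cone of sums of squares an interior point, which lets us treat polynomials without zeros. Second, the curve $x^\alpha=c$ in the quadrant is also the curve $x^{\alpha/k}=c^{1/k}$. We can therefore vanish to high order along it at an arbitrarily small cost in the Newton polygon. We cover all zeros of $f$ by such curves, write $f$ as a sum of squares to high order along them, and then make the remainder positive. The plan of solving modulo a square and correcting the remainder is borrowed from Scheiderer's local-global principle (see [16]). Working over convergent power series along a line is borrowed from Marshall [11].

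Section 2 collects the tools. Section 3 treats polynomials without zeros. Section 4 constructs decompositions along a single curve, and Section 5 glues them and proves Theorem 1.1. Section 6 proves Theorem 1.3, and Section 7 lists open questions.

## 2. Preliminaries

### 2.1. Notation and fractional polynomials

Let $\mathbb R_+$ denote the positive reals. Let $\mathcal A_n$ be the ring of finite sums $f=\sum f_\alpha x^\alpha$ with $\alpha\in\mathbb Q^n$ and $f_\alpha\in\mathbb R$, viewed as functions on $\mathbb R_+^n$. We often use logarithmic coordinates $\xi\in\mathbb R^n$, in which $x^\alpha=e^{\alpha\cdot\xi}$. For $U\subseteq\mathbb R^n$, let $\mathcal A(U)$ be the space of elements supported in $U$. For a rational polytope $P$, let $m_P$ be the sum of $x^v$ over the vertices $v$ of $P$.

For a vector $g=(g_1,\ldots,g_N)$ we put $|g|^2=\sum g_i^2$. Vectors of different lengths are compared after appending zeros. Let $\Sigma_n$ be the cone of sums of squares in $\mathcal A_n$. Every monomial is a square, and membership in $\Sigma_n$ is unchanged by power substitutions and by multiplication by monomials.

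We use two standard facts [13, 14]. If $|g|^2\in\mathcal A(P)$, then $g\in\mathcal A(\frac12P)^N$. If $f\in\mathcal A(P)$ is nonnegative, then so is the part $f_G$ of $f$ supported on a face $G$ of $P$. By the first fact, if an ordinary polynomial $f$ lies in $\Sigma_n$, then $f(x^k)$ is SOS for every $k$ that clears the denominators of the exponents in the squares.

### 2.2. Circuit polynomials

The dilation idea enters in the following form.

**Lemma 2.1.** *Let $\alpha_0,\ldots,\alpha_r\in\mathbb Q^n$ be affinely independent, and let $\beta=\sum\lambda_i\alpha_i$ be a rational convex combination. Then $\sum\lambda_ix^{\alpha_i}-x^\beta\in\Sigma_n$. Consequently, $m_P-x^\beta\in\Sigma_n$ for every rational point $\beta$ of a rational polytope $P$.*

*Proof.* After multiplication by a monomial and a power substitution, the first expression is zero or a nonnegative circuit polynomial. A further power substitution makes it a sum of binomial squares [19, Section 5.1], [12]. For the second statement, choose the $\alpha_i$ among the vertices of $P$ by Carathéodory's theorem. Then $m_P-\sum\lambda_ix^{\alpha_i}$ has nonnegative coefficients. ∎

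### 2.3. Laplace transforms and interpolation

A signed measure is zero if its Laplace transform converges absolutely and vanishes on a nonempty open set. We also need the following existence theorem.

**Theorem 2.2** (Widder [20], Devinatz [6]; see also [18]). *Let $U\subseteq\mathbb R^n$ be open and convex, and let $\varphi:U\to\mathbb R$ be continuous. Suppose that all matrices $\big(\varphi(\frac{\alpha_i+\alpha_j}2)\big)_{i,j}$ with $\alpha_i\in U$ are positive semidefinite. Then there is a positive measure $\mu$ with $\varphi(\alpha)=\int e^{\alpha\cdot\xi}\,d\mu(\xi)$ for all $\alpha\in U$.*

**Lemma 2.3.** *Let $U\subseteq\mathbb R^n$ be nonempty and open. The Taylor polynomials of any fixed degree of an element of $\mathcal A(U)$ can be prescribed arbitrarily at finitely many points.*

*Proof.* Otherwise a nonzero linear combination of derivatives at these points $q$ annihilates $e^{\alpha\cdot\xi}$ for all rational $\alpha\in U$. This gives an identity $\sum_qp_q(\alpha)e^{\alpha\cdot q}=0$ on $U$, with polynomials $p_q$ that are not all zero. No such identity exists. ∎

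## 3. Nonnegative polynomials without zeros

In this section we prove Theorem 1.2. We then prepare the plane case by compactifying the quadrant and by showing how to make a remainder positive.

### 3.1. Any number of variables

It is known that no real linear functional on $\mathcal A_n$ separates a nonnegative element from $\Sigma_n$; see [4, Section 3], which relies on [2]. We need a version for a fixed polytope, where the faces also contribute.

**Theorem 3.1.** *Let $P\subseteq\mathbb R^n$ be a rational polytope and let $f\in\mathcal A(P)$ be nonnegative. Then $f+\delta m_P\in\Sigma_n$ for every $\delta>0$.*

*Proof.* Put $\mathcal C=\Sigma_n\cap\mathcal A(P)$. By Lemma 2.1, $m_P$ is an algebraic interior point of $\mathcal C$ in $\mathcal A(P)$. Suppose that $f+\delta m_P\notin\mathcal C$. The Hahn–Banach theorem gives a linear functional $\Phi$ on $\mathcal A(P)$ that is nonnegative on $\mathcal C$, with $\Phi(m_P)>0$ and $\Phi(f+\delta m_P)\le0$. Then $\Phi(f)<0$, contrary to the following claim.

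**Claim.** If a linear functional $\Phi$ is nonnegative on $\mathcal C$, then $\Phi(f)\ge0$.

*Proof of the claim.* Put $\varphi(\alpha)=\Phi(x^\alpha)$. By Lemma 2.1 we have $0\le\varphi\le\Phi(m_P)$, and $\varphi$ is convex with respect to rational weights. So $\varphi$ is locally Lipschitz on the rational points of the relative interior of each face, and extends continuously to that relative interior.

Call a face, possibly $P$ itself, *active* if $\varphi$ is not identically zero on its relative interior. We use induction on the number of active faces. If there are none, then $\Phi=0$.

Let $G$ be a maximal active face. Theorem 2.2, applied in the affine hull of $G$, gives a positive measure $\mu$ with $\varphi(\alpha)=\int e^{\alpha\cdot\xi}d\mu$ on the relative interior of $G$. If $G$ is a vertex, take a point mass. By Fatou's lemma the integral is finite for all $\alpha\in G$. It is continuous on $G$ by dominated convergence, since $x^\alpha\le m_G$. Define $\Phi_G(h)=\int h_G\,d\mu$ for $h\in\mathcal A(P)$.

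Let $g\in\mathcal A(\frac12P)$, and let $g'$ be its part on $\frac12G$, so that $(g^2)_G=g'^2$. Fix a rational point $\beta_0$ in the relative interior of $\frac12G$. For rational $\lambda\in(0,1)$, obtain $g_\lambda$ from $g'$ by replacing each exponent $\beta$ by $\lambda\beta+(1-\lambda)\beta_0$.

The exponents of $g'g_\lambda$ and $g_\lambda^2$ lie in the relative interior of $G$. Those of $(g-g')g_\lambda$ lie in relative interiors of faces strictly containing $G$, where $\varphi=0$. Hence
$$0\le\Phi\big((g-g_\lambda)^2\big)=\Phi(g^2)-\int(2g'g_\lambda-g_\lambda^2)\,d\mu .$$
As $\lambda\to1$, the right side tends to $\Phi(g^2)-\Phi_G(g^2)$. So $\Phi-\Phi_G$ is nonnegative on $\mathcal C$.

The values of $\Phi-\Phi_G$ on monomials lie between $0$ and $\varphi$, and they vanish on the relative interior of $G$. It therefore has fewer active faces than $\Phi$. By induction, $\Phi(f)\ge\Phi_G(f)=\int f_G\,d\mu\ge0$. ∎

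*Proof of Theorem 1.2.* Let $P$ be the Newton polytope of $F$, so that $m_P=\sum x_i^{\deg F}$. For small $\delta>0$ the form $F-\delta m_P$ is nonnegative. Apply Theorem 3.1 to it. ∎

### 3.2. A compactification of the quadrant

Fix a rational polygon with edges $E$ and inner normals $\nu_E\in\mathbb Z^2$:
$$P=\{\alpha\in\mathbb R^2:\nu_E\cdot\alpha\ge c_E\text{ for all }E\}.$$
For a rational vector $b=(b_E)$, let $P_b$ be defined by the inequalities $\nu_E\cdot\alpha\ge b_E$. We call $b$ *admissible* if each of these inequalities defines an edge of $P_b$. This is an open condition, and both $c=(c_E)$ and $c/2$ satisfy it.

For $p\in P$ put $z_E(p)=\nu_E\cdot p-c_E$. We say that $h\in\mathcal A(P_b)$ has *type* $b$, and attach to it the function
$$\widehat h(p)=\sum_\alpha h_\alpha\prod_Ez_E(p)^{\nu_E\cdot\alpha-b_E}\qquad(0^0=1).$$
This is the usual model of the nonnegative part of a toric surface; compare [10]. The function $\widehat h$ is continuous and semialgebraic on $P$. It depends on the type, which we always specify. Types add under multiplication, and $h\mapsto\widehat h$ is multiplicative.

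The values of $\widehat h$ are as follows.

- At an interior point, $\widehat h(p)=h(\xi(p))\prod_E z_E(p)^{-b_E}$, where $\xi(p)=\sum_E\nu_E\log z_E(p)$. The map $\xi$ is a bijection from the interior of $P$ onto $\mathbb R^2$. Indeed, it is the gradient of the strictly convex function $\sum_E(z_E\log z_E-z_E)$, whose inward derivatives at the boundary are $-\infty$.
- In the relative interior of an edge $E$, only the terms with $\nu_E\cdot\alpha=b_E$ survive. Up to a positive factor, $\widehat h(p)$ is the value of their sum at $\xi_E(p)=\sum_{E'\ne E}\nu_{E'}\log z_{E'}(p)$. If $\tau_E$ is a primitive integer vector parallel to $E$, then $\tau_E\cdot\xi_E(p)$ is strictly monotone along $E$.
- At a vertex $E\cap E'$, only the term with $\nu_E\cdot\alpha=b_E$ and $\nu_{E'}\cdot\alpha=b_{E'}$ survives.

**Corollary 3.2.** *If $h$ has admissible type $b$ and $\widehat h>0$ on $P$, then $h\in\Sigma_2$.*

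*Proof.* By compactness, $\widehat h\ge\delta\,\widehat m_{P_b}$ for some $\delta>0$. Hence $h-\delta m_{P_b}$ is nonnegative, and Theorem 3.1 applies. ∎

**Lemma 3.3.** *If $b$ is admissible, then the functions $\widehat h$ with $h\in\mathcal A(P_b)$ are dense in $C(P)$. Likewise, for rational $d>0$, the functions $h(y)/(1+y)^d$ with $h\in\mathcal A([0,d])$ are dense in $C([0,\infty])$.*

*Proof.* Let a finite signed measure $\mu$ on $P$ annihilate all $\widehat h$. Monomials from the interior of $P_b$ give functions that vanish on $\partial P$. Uniqueness of Laplace transforms and injectivity of $\xi$ show that $\mu$ vanishes on the interior of $P$.

Monomials from the relative interior of an edge of $P_b$ give functions that vanish on all edges of $P$ except the corresponding edge $E$. The same argument, with the coordinate $\tau_E\cdot\xi_E$, shows that $\mu$ vanishes on the relative interior of $E$. The vertex monomials now give $\mu=0$. The second statement is proved in the same way. ∎

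### 3.3. Making a remainder positive

Suppose that $f=|g|^2+Wh$. For every vector $u$ we also have
$$f=|g+Wu|^2+W\,\big(h-2g\cdot u-W|u|^2\big).\tag{3.1}$$
The next lemma says that the new remainder can be made positive everywhere, provided the old one is positive at the zeros of $f$.

**Lemma 3.4.** *Let $\Omega$ be compact and let $\mathcal D$ be dense in $C(\Omega)$. Let $g\in C(\Omega)^N$ and $\omega,h\in C(\Omega)$, with $\omega\ge0$. Suppose that $\phi=|g|^2+\omega h$ is nonnegative and that $h>0$ at every zero of $\phi$. Then there is a $u\in\mathcal D^N$ with $h-2g\cdot u-\omega|u|^2>0$ on $\Omega$.*

*Proof.* By compactness, $h+r\phi>0$ for some $r>0$. For $u=-rg/(1+r\omega)$ we get
$$h-2g\cdot u-\omega|u|^2=h+\frac{r(2+r\omega)}{(1+r\omega)^2}|g|^2\ge h+\frac{r|g|^2}{1+r\omega}=\frac{h+r\phi}{1+r\omega}>0 .$$
Now approximate $u$ uniformly by elements of $\mathcal D^N$. ∎

## 4. SOS decompositions along one line

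In this section we work near the line $w=0$ in a half-plane with coordinates $w\in\mathbb R$ and $y>0$. We construct a decomposition whose squares are prescribed at finitely many points and at both ends of the line. Two special cases come first, and the general case follows by factorization.

Let $\mathcal O=\mathbb R\{w\}$ be the ring of convergent power series. Let $\mathcal S$ be the ring of finite sums $F=\sum_sF_s(w)y^s$ with $s\in\mathbb Q$ and $F_s\in\mathcal O$. The *exponents* of $F$ are the $s$ with $F_s\ne0$. Its *extreme coefficients* are the coefficients at the least and greatest exponents. We write $\bar F(y)=F(0,y)$. We call $F$ *nonnegative* if, for some $\delta>0$, it is nonnegative for all $|w|<\delta$ and $y>0$. For $q>0$ put $\mathcal O_q=\mathbb R\{w,y-q\}$.

Let $T\subseteq\mathbb R_+$ be finite and $L\ge1$. We use two observations repeatedly.

- By Lemma 2.3, the residues modulo $(y-q)^L$ in $\mathcal O_q$, for $q\in T$, can be prescribed by an element of $\mathcal S$ with exponents in any given open interval.
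- If these residues of $F$ are zero and all exponents of $F$ are multiples of $\varepsilon$, then $\prod_{q\in T}(y^\varepsilon-q^\varepsilon)^L$ divides $F$ in $\mathcal S$.

The next lemma is a variant of one in [11].

**Lemma 4.1.** *Every nonnegative $F\in\mathcal S$ is a sum of two squares in $\mathcal S$.*

*Proof.* After multiplying by a power of $y$ and replacing $y$ by a power, we may assume $0\ne F\in\mathcal O[y^2]$. Then $F\ge0$ for small $w$ and all real $y$. Let $p$ be a prime factor of $F$ in the factorial ring $\mathcal O[y]$. If $p=w$, its multiplicity is even, since otherwise $F$ would change sign. If $p$ is reducible over $\mathbb C\{w\}$, it is a unit times $G\,G^*$, where $*$ conjugates the coefficients.

In the remaining case $p$ has degree $r\ge1$ in $y$ and is irreducible over $\mathbb C\{w\}$. By Puiseux's theorem, the roots of $p(t^r,\cdot)$ are $\eta(\zeta t)$ with $\zeta^r=1$, for a convergent Laurent series $\eta$. As $p$ is real, $\eta^*(t)=\eta(\zeta t)$ for one such $\zeta$. Choose $\theta$ with $\theta^2=\zeta$. Then $\eta(\theta t)$ has real coefficients, and $\theta^r=\pm1$.

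So for small real $t\ne0$, the polynomial $p(\theta^rt^r,\cdot)$ has a real root. This root is simple and is not a root of any other prime factor, because the relevant discriminant and resultants are nonzero in $\mathcal O$. Hence $p$ has even multiplicity.

It follows that $F$ is a unit times $G\,G^*$ for some $G\in\mathbb C\{w\}[y]$. The unit is positive, and so it is a square. ∎

Let $2a$ and $2b$ be the least and greatest exponents of a nonnegative $F\ne0$. We call $g\in\mathcal S^N$ *normalized for $F$* if its exponents lie in $[a,b]$ and the following holds for $s\in\{a,b\}$: whenever $F_{2s}$ is a unit of $\mathcal O$, the coefficient of $y^s$ in $g$ is $(\sqrt{F_{2s}},0,\ldots,0)$.

**Proposition 4.2.** *Let $F\in\mathcal S$ be nonnegative with $\bar F\neq0$, let $T\subseteq\mathbb R_+$ be finite, and let $L\ge1$. For each $q\in T$ let $\gamma_q\in\mathcal O_q^2$ satisfy $|\gamma_q|^2=F$, with $\gamma_q=(\sqrt F,0)$ whenever $\bar F(q)>0$. Then there is a vector $g$ over $\mathcal S$, normalized for $F$, such that*
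$$|g|^2\equiv F\pmod{w^L},\qquad g\equiv\gamma_q\pmod{(w^L,(y-q)^L)}\quad\text{for all }q\in T .$$

**Example 4.3.** Let $F=y^2+w^2$. Every decomposition $F=|g|^2$ has $\bar g=yv$ for a constant vector $v$. So the directions of the $\gamma_q$ cannot be chosen independently. This is why we require $\gamma_q=(\sqrt F,0)$ away from the zeros.

**Lemma 4.4.** *Proposition 4.2 holds if both extreme coefficients of $F$ are units.*

*Proof.* We may assume that the least and greatest exponents are $0$ and $2d$. If $d=0$, take $g=(\sqrt F)$. So let $d>0$. Enlarge $T$ to contain all positive zeros of $\bar F$, using Lemma 4.1 to choose the new $\gamma_q$.

We first create some slack at the points of $T$. Let $\rho$ bound the orders of vanishing of $\bar F$ on $T$, and put $L'=(\rho+1)L$. In $\mathcal O_q$ we have $(y-q)^\rho\in(F,w)$, and hence $(y-q)^{\rho L}\in(F,w^L)$. So there is an $s_q\in(y-q)^L\mathcal O_q$ with $s_qF\equiv(y-q)^{2L'}\pmod{w^L}$. Put $\gamma_q'=\sqrt{1-s_q}\,\gamma_q$. Then
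$$\gamma'_q\equiv\gamma_q\pmod{(y-q)^L},\qquad F-|\gamma_q'|^2\equiv(y-q)^{2L'}\pmod{w^L}.$$

Add terms with exponents in $(0,d)$ to $(\sqrt{F_0}+\sqrt{F_{2d}}\,y^d,\,0)$ to obtain $g_0\in\mathcal S^2$ with $g_0\equiv\gamma'_q$ modulo $(y-q)^{2L'+1}$ for all $q\in T$. Let $D$ be obtained from $F-|g_0|^2$ by deleting all powers $w^i$ with $i\ge L$. The exponents of $D$ lie in $(0,2d)$, and $D\equiv(y-q)^{2L'}$ modulo $(y-q)^{2L'+1}$.

Choose a rational $\varepsilon>0$ such that $d$ and all exponents of $D$ are multiples of $\varepsilon$, and such that $\kappa:=(2L'|T|+2)\varepsilon<d$. Put
$$\Pi=\prod_{q\in T}(y^\varepsilon-q^\varepsilon)^{L'},\qquad W=y^\varepsilon\Pi^2 .$$
The extreme exponents of $W$ are $\varepsilon$ and $\kappa-\varepsilon$. So $D=Wh$, where $h$ has exponents in $[0,2d-\kappa]$ and $\bar h>0$ on $T$.

Apply Lemma 3.4 on $\Omega=[0,\infty]$ to the functions
$$\frac{\bar g_0}{(1+y)^d},\qquad\frac W{(1+y)^\kappa},\qquad\frac{\bar h}{(1+y)^{2d-\kappa}} .$$
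Here $\phi=\bar F/(1+y)^{2d}$, and all its zeros lie in $T$. By Lemma 3.3 we obtain $u\in\mathcal A([0,d-\kappa])^2$ such that $h_1=h-2g_0\cdot u-W|u|^2$ satisfies $\bar h_1/(1+y)^{2d-\kappa}>0$ on $[0,\infty]$.

The exponents of $h_1$ lie in $[0,2d-\kappa]$, so this inequality persists for small $w$. By Lemma 4.1, $h_1=A^2+B^2$. Put
$$g=\big(g_0+Wu,\ y^{\varepsilon/2}\Pi A,\ y^{\varepsilon/2}\Pi B\big).$$
By (3.1), $|g|^2=|g_0|^2+D\equiv F\pmod{w^L}$. The vector $g-g_0$ has exponents in $(0,d)$ and is divisible by $\Pi$. So $g$ is normalized and satisfies the congruences on $T$. ∎

The second special case describes a zero at the end $y=0$ of the line.

**Lemma 4.5.** *Proposition 4.2 holds if $F\in\mathcal O[y]$ is monic of positive degree, has nonzero constant term, and satisfies $\bar F=y^{\deg F}$.*

*Proof.* Write $F=A^2+B^2$ by Lemma 4.1. After replacing $y$ by a power, we may assume that $A,B\in\mathcal O[y]$ and $\deg F=2j$. The leading coefficient of $A+iB$ has modulus one. Dividing by it, we may assume that $A$ is monic of degree $j$ and $\deg B<j$. Then $\bar A=y^j$ and $\bar B=0$. If $B=0$, take $g=(A)$.

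Otherwise write $B=w^tB_0$ with $t\ge1$ and $\bar B_0\ne0$. Weierstrass preparation gives a monic $B_1\in\mathcal O[y]$ of some degree $b\le j-1$, with $\bar B_1=y^b$, such that $B_0/B_1$ is a unit of $\mathbb R\{w,y\}$. For $u\in\mathcal S$ put
$$H(u)=B_0^2-2Au-w^{2t}u^2,\qquad\text{so that}\qquad F=(A+w^{2t}u)^2+w^{2t}H(u).$$

Suppose that $u=B_1\pi-A$, where all exponents of $\pi\in\mathcal S$ are positive. Near the origin $B_1/B_0$ is bounded, and $\pi$ tends to zero with $y$. Hence, for small $|w|$ and small $y>0$,
$$H(u)=B_0^2+2A^2-2AB_1\pi-w^{2t}(B_1\pi-A)^2\ \ge\ \tfrac12(A^2+B_0^2).\tag{4.1}$$

For $q\in T$ the element $B_1$ is a unit of $\mathcal O_q$. So we can add terms with exponents in $(0,j-b)$ to $y^{j-b}$ to obtain $\pi_0$ such that $u_0=B_1\pi_0-A$ satisfies
$$u_0\equiv\frac{B_0^2}{\sqrt F+A}=\frac{\sqrt F-A}{w^{2t}}\pmod{(y-q)^{2L}}\qquad(q\in T).$$
Then $H(u_0)\equiv0$ modulo $(y-q)^{2L}$. The leading terms in $u_0$ cancel, so its exponents lie in $[0,j)$.

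Choose a rational $\kappa\in(j-1,j)$ larger than all exponents of $u_0$. Then choose a rational $\varepsilon>0$ such that all exponents of $H(u_0)$ are multiples of $\varepsilon$ and $\kappa':=\kappa-b-2L|T|\varepsilon>0$. For a real $\Lambda>0$ put
$$\Pi=\prod_{q\in T}(y^\varepsilon-q^\varepsilon)^L,\qquad u=B_1(\pi_0-\Lambda\Pi^2y^{\kappa'})-A .$$
We can write $H(u_0)=\Pi^2h_0$ and $H(u)=\Pi^2h$.

The leading term of $u$ is $-\Lambda y^\kappa$, so that of $H(u)$ is $2\Lambda y^{j+\kappa}$. With $\sigma=j+b+\kappa'$, the leading term of $h$ is therefore $2\Lambda y^\sigma$. All exponents of $h_0$ are less than $\sigma$, and
$$\bar h=\bar h_0+2\Lambda y^\sigma .$$
By (4.1) for $u_0$, the function $\bar h_0$ is positive for small $y>0$. So we can fix $\Lambda$ such that $\bar h>0$ on $\mathbb R_+$.

By (4.1) for $u$, there is a $\delta>0$ with $h\ge0$ for $|w|<\delta$ and $0<y\le\delta$. For $y\in[\delta,\infty]$, the function $h/y^\sigma$ is continuous and positive at $w=0$, hence positive for small $w$. Thus $h$ is nonnegative, and $h=A'^2+B'^2$ by Lemma 4.1. The vector
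$$g=\big(A+w^{2t}u,\ w^t\Pi A',\ w^t\Pi B'\big)$$
satisfies $|g|^2=F$ and $g\equiv(\sqrt F,0,0)$ modulo $(y-q)^L$. Its exponents lie in $[0,j]$, and its coefficient of $y^j$ is $(1,0,0)$. The constant term of $F$ is not a unit, so $g$ is normalized. ∎

*Proof of Proposition 4.2.* We may assume that $F\in\mathcal O[y]$ has nonzero constant term. Weierstrass preparation at $y=0$ and at $y=\infty$ gives a factorization $F=F^{(1)}F^{(0)}F^{(\infty)}$ in $\mathcal O[y]$ with the following properties.

- Both extreme coefficients of $F^{(1)}$ are units.
- $F^{(0)}$ is monic and reduces to $y^{\deg F^{(0)}}$ at $w=0$.
- $F^{(\infty)}$ has constant term $1$ and reduces to $1$ at $w=0$.

The extreme coefficients of $F^{(1)}$ are positive at $w=0$, because $\bar F\ge0$. So there is a $\delta\in(0,1)$ such that, for small $w$, we have $F^{(1)}>0$ for $y\notin[\delta,1/\delta]$. For small $w$ we also have $F^{(0)}>0$ for $y\ge\delta$, and $F^{(\infty)}>0$ for $y\le1/\delta$. At every point two of the factors are positive, so all three are nonnegative.

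Apply Lemma 4.4 to $F^{(1)}$ with the data $\gamma_q/\sqrt{F^{(0)}F^{(\infty)}}$. Apply Lemma 4.5 to $F^{(0)}$, and also to $F^{(\infty)}$ after exchanging $y$ and $1/y$. For a factor equal to $1$, use the vector $(1)$.

Let $g=g^{(1)}\otimes g^{(0)}\otimes g^{(\infty)}$ be the tensor product of the resulting vectors. Order its coordinates so that $v\otimes e_1\otimes e_1$ is $v$ followed by zeros. Then $g$ satisfies both congruences, and its exponents lie in the required interval. If the constant term of $F$ is a unit, then $F^{(0)}=1$, and the constant term of $g$ has the required form. The same argument applies to the leading coefficient, with $F^{(\infty)}=1$. ∎

## 5. SOS decompositions in the plane

We now glue the decompositions of Section 4 along finitely many lines and deduce Theorem 1.1.

### 5.1. Gluing along lines

By a *line* we mean a set $\ell=\{\xi\in\mathbb R^2:w_\ell=0\}$, where $w_\ell=\tau_\ell\cdot\xi-\theta_\ell$ with $\tau_\ell\in\mathbb Z^2$ primitive and $\theta_\ell\in\mathbb R$. Complete $\tau_\ell$ to a basis $\tau_\ell,\tau'_\ell$ of $\mathbb Z^2$, and put $y_\ell=x^{\tau'_\ell}$. For $\alpha=r\tau_\ell+s\tau'_\ell$ we have
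$$x^\alpha=e^{r\theta_\ell}e^{rw_\ell}y_\ell^{\,s}.$$
So $\mathcal A_2$ is contained in the ring $\mathcal S_\ell$ of Section 4 with coordinates $w_\ell,y_\ell$. We call $s$ the *$\ell$-height* of $\alpha$. The two faces of a polygon on which the $\ell$-height is extreme are its *$\ell$-ends*.

**Lemma 5.1.** *Let $Q$ be a rational polygon, $\mathcal L$ a finite set of lines, and $T$ the set of points lying on at least two of them. Let $K\ge1$ and $L=K^2|\mathcal L|+K$. Suppose we are given a real number $\gamma_v$ for each vertex $v$ of $Q$, an analytic germ $\gamma_q$ at each $q\in T$, and elements $g_\ell\in\mathcal S_\ell$ such that:*

1. *the exponents of $g_\ell$ are $\ell$-heights of points of $Q$;*
2. *if an $\ell$-end of $Q$ is a vertex $v$, then the term of $g_\ell$ at that height is $\gamma_vx^v$;*
3. *$g_\ell-\gamma_q$ vanishes to order at least $L$ at each $q\in T\cap\ell$.*

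*Then there is a $g\in\mathcal A(Q)$ with $g\equiv g_\ell\pmod{w_\ell^K}$ for all $\ell\in\mathcal L$.*

*Proof.* We may subtract any element of $\mathcal A(Q)$ from all $g_\ell$ and $\gamma_q$ at once. First subtract $\sum_v\gamma_vx^v$.

Next let $E$ be an edge of $Q$. The lines for which $E$ is an end are parallel. By Lemma 2.3 in one variable, some element supported in the relative interior of $E$ agrees, for all these lines, with the term of $g_\ell$ at the height of $E$ modulo $w_\ell^L$. Subtract it. This affects no other end of any line. After all edges have been treated, the terms of $g_\ell$ at both extreme heights are multiples of $w_\ell^L$, and we delete them.

Finally, subtract an element supported in the interior of $Q$ that agrees with each $\gamma_q$ to order $L$. Now every $g_\ell$ has exponents strictly between the extreme heights, and vanishes to order $L$ on $T\cap\ell$.

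Fix $\ell$ and write $w,y$ for $w_\ell,y_\ell$. It suffices to find an element of $\mathcal A(Q)$ that is congruent to $g_\ell$ modulo $w^K$, and to $0$ modulo $w_{\ell'}^K$ for all $\ell'\ne\ell$. The sum of these elements over all $\ell$ is then the required $g$.

Choose a polygon $Q'$ in the interior of $Q$ such that all exponents of $g_\ell$ are heights of interior points of $Q'$. For $\ell'\ne\ell$, let $\lambda_{\ell'}$ be a nonzero rational multiple of $w_{\ell'}$. If $\ell'$ meets $\ell$ where $y=y_0$, choose this multiple so that $\lambda_{\ell'}=\log(y/y_0)$ on $\ell$. Let $\varepsilon>0$ be a small rational number of which all exponents of $g_\ell$ are multiples, and put
$$W=\prod_{\ell'\ne\ell}\big(e^{\varepsilon\lambda_{\ell'}}-1\big)^K\in\mathcal A_2 .$$
The support of $W$ has distance $O(\varepsilon)$ from the origin. Its restriction $\bar W$ to $\ell$ is a nonzero constant times a product of at most $K|\mathcal L|$ factors $y^\varepsilon-y_0^\varepsilon$.

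For $i<K$, the coefficient of $w^i$ in $g_\ell$ vanishes to order at least $K^2|\mathcal L|$ at each $y_0$. So $g_\ell\equiv\bar W^KD\pmod{w^K}$ for some $D\in\mathcal S_\ell$ whose exponents lie between the least and greatest exponents of $g_\ell$. Since $(\bar W-W)^K\equiv0\pmod{w^K}$, we get
$$g_\ell\equiv W\,UD\pmod{w^K},\qquad U=\frac{\bar W^K-(\bar W-W)^K}{W}.$$
Here $U$ is a polynomial in $W$ and $\bar W$, so its exponents are $O(\varepsilon)$.

For small $\varepsilon$, all exponents of $UD$ are therefore heights of interior points of $Q'$. Lemma 2.3, applied at each height separately, gives $u\in\mathcal A(Q')$ with $u\equiv UD\pmod{w^K}$. For small $\varepsilon$ we also have $Wu\in\mathcal A(Q)$, and $Wu$ satisfies the required congruences. ∎

### 5.2. Proof of the main theorem

**Theorem 5.2.** *Every nonnegative $f\in\mathcal A_2$ belongs to $\Sigma_2$.*

*Proof.* We may assume that $f$ is a nonzero ordinary polynomial. After removing square factors, we may assume that it is squarefree. Its zeros in $\mathbb R_+^2$ are then singular points of a reduced curve, so there are finitely many.

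If the Newton polytope $P$ of $f$ has dimension at most one, then $f$ is a monomial times $p(x^\tau)$, where $p$ is a univariate polynomial that is nonnegative on $\mathbb R_+$. Since $p(t^2)$ is SOS, we are done in this case.

So let $P$ be a polygon, use the notation of Section 3.2, and give $f$ the type $c$. Then $\widehat f\ge0$. Its zero set $Z\subseteq P$ is finite and contains no vertex. By Corollary 3.2 we may assume $Z\ne\emptyset$.

*Step 1: covering the zeros by lines.* For $p\in Z$ in the interior of $P$, choose a line through $\xi(p)$. For $p\in Z$ on an edge $E$, take the line $\tau_E\cdot\xi=\tau_E\cdot\xi_E(p)$. Let $\mathcal L$ be the set of these lines. For rational $\varepsilon>0$ put
$$W_\varepsilon=\prod_{\ell\in\mathcal L}\big(e^{\varepsilon w_\ell}-1\big),\qquad a_E=\sum_{\ell\in\mathcal L}\min(0,\nu_E\cdot\tau_\ell).$$
The minimum of $\nu_E\cdot\alpha$ on the support of $W_\varepsilon$ is $\varepsilon a_E$, and we give $W_\varepsilon$ the type $\varepsilon a$. We need two properties.

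(a) $\widehat W_\varepsilon$ vanishes on $Z$. This is clear at interior points. For $p\in Z$ on an edge $E$, both terms of the factor chosen for $p$ survive on $E$, and they cancel at $\xi_E(p)$.

(b) If $\varepsilon/\eta$ is a positive integer, then $W_\varepsilon=W_\eta R$, where $R$ has type $(\varepsilon-\eta)a$ and $\widehat R>0$ on $Z$. Indeed, $R$ is a product of geometric sums. So it has positive coefficients, and for every edge one of its terms survives on that edge.

*Step 2: setting aside some slack.* By (a) and the Łojasiewicz inequality [3, Corollary 2.6.7], there are an integer $M\ge1$ and a constant $C$ with $\widehat W_1^{2M}\le C\widehat f$ on $P$. Fix $\varepsilon$, the reciprocal of a positive integer, so small that $c-ta$ and $c/2-ta$ are admissible for all rational $t\in[0,2M\varepsilon]$. By (b) near $Z$, and by compactness away from $Z$, we have $\widehat W_\varepsilon^{2M}\le C'\widehat f$ for some $C'$.

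Let $m$ be the sum of the vertex monomials of $P_{c-2M\varepsilon a}$, with type $c-2M\varepsilon a$. Then $\widehat m>0$ on $P$. For small $\delta>0$, the element
$$f'=f-\delta\,W_\varepsilon^{2M}m$$
has type $c$ and satisfies $\widehat{f'}\ge\widehat f/2$. So $f'$ is nonnegative, has finitely many zeros, and has Newton polygon $P$.

*Step 3: a decomposition along all the lines.* Put $Q=\frac12P$ and $K=2M+1$, and let $T$ and $L$ be as in Lemma 5.1. For $q\in T$ with $f'(q)>0$, put $\gamma_q=(\sqrt{f'},0)$. For $q\in T$ with $f'(q)=0$, choose a pair $\gamma_q$ of analytic germs with $|\gamma_q|^2=f'$. Such a pair exists by Lemma 4.1.

For each $\ell\in\mathcal L$, apply Proposition 4.2 to $f'\in\mathcal S_\ell$ and the points of $T\cap\ell$. We obtain vectors $g_\ell$, which we extend by zeros to a common length $N$.

If an $\ell$-end of $Q$ is a vertex $v$, then the corresponding extreme term of $f'$ is $f'_{2v}x^{2v}$, whose coefficient in $\mathcal S_\ell$ is a unit. As $g_\ell$ is normalized, its term at the height of $v$ is $(\sqrt{f'_{2v}}\,x^v,0,\ldots,0)$. This does not depend on $\ell$. So Lemma 5.1 applies to each coordinate, and gives $g\in\mathcal A(Q)^N$ with
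$$f'-|g|^2\equiv0\pmod{w_\ell^{2M+1}}\qquad(\ell\in\mathcal L).$$

Choose $\eta$ such that $\varepsilon/\eta$ is a positive integer and $f'-|g|^2\in\mathbb R[x_1^{\pm\eta},x_2^{\pm\eta}]$. In this factorial ring the elements $e^{\eta w_\ell}-1$ are pairwise nonassociate primes. The coefficient of each power of $y_\ell$ in $f'-|g|^2$ is a Laurent polynomial in $e^{\eta w_\ell}$ that vanishes to order $2M+1$ at $1$. Hence
$$f'-|g|^2=W_\eta^{2M+1}h'$$
for some $h'\in\mathcal A_2$. Newton polygons add under multiplication, so $h'$ has type $c-(2M+1)\eta a$. With $R$ as in (b), we obtain
$$f=|g|^2+W_\eta^{2M}h,\qquad h=W_\eta h'+\delta R^{2M}m .$$
Here $g$ has type $c/2$ and $h$ has type $c-2M\eta a$. By (a) and (b), $\widehat h>0$ on $Z$.

*Step 4: the remainder.* Apply Lemma 3.4 on $\Omega=P$ to $\widehat g$, $\widehat W_\eta^{2M}$ and $\widehat h$, so that $\phi=\widehat f$. The type $c/2-2M\eta a$ is admissible. By Lemma 3.3 we obtain a vector $u$ of this type such that
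$$h_1=h-2g\cdot u-W_\eta^{2M}|u|^2$$
satisfies $\widehat h_1>0$ on $P$. All three summands have the admissible type $c-2M\eta a$. So $h_1\in\Sigma_2$ by Corollary 3.2, and (3.1) gives
$$f=\big|g+W_\eta^{2M}u\big|^2+\big(W_\eta^M\big)^2h_1\in\Sigma_2 .\qquad∎$$

*Proof of Theorem 1.1.* If $f(x^k)$ is SOS, then $f\ge0$ on $\mathbb R_+^2$. The converse follows from Theorem 5.2, with $k$ an even common denominator of the exponents in the squares. For a ternary form $F$, apply this to $F(x_1,x_2,1)$. The polynomials being squared have degree at most $\frac k2\deg F$, so the identity can be homogenized. ∎

The theorem gives an exact certificate for unconstrained optimization in two variables.

**Corollary 5.3.** *Let $f\in\mathbb R[x_1,x_2]$ be bounded below. For even $k$, let $\rho_k$ be the supremum of all $\lambda$ such that the four polynomials $f(\pm x_1^k,\pm x_2^k)-\lambda$ are SOS. Then $\rho_{j!}=\inf_{\mathbb R^2}f$ for all large $j$.*

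*Proof.* Every feasible $\lambda$ is a lower bound for $f$. Conversely, apply Theorem 1.1 to the four polynomials $f(\pm x_1,\pm x_2)-\inf f$. If an exponent works, then so do its multiples. ∎

Each $\rho_k$ is the value of a semidefinite program. The infimum of $f$ need not be attained.

## 6. The exponent and the number of variables

*Proof of Theorem 1.3.* (i) Put $p=(1-x)(1-y)$ and $s=x+y$, and consider the sextic
$$f=1-(1+s)p+s^2p^2 .$$
If $(1+s)^2\le4s^2$, then $f\ge0$ as a quadratic in $p$. Otherwise $-\frac13<s<1$. Since $p\le(1-s/2)^2$, we then have
$$(1+s)p\le(1+s)(1-s/2)^2=1-\tfrac14s^2(3-s)\le1 .$$
So $f$ is nonnegative on $\mathbb R^2$.

Suppose that $k$ is odd and $f(x^k,y^k)=|g|^2$ for a vector $g$ of polynomials. On the lines $x=1$ and $y=1$ we have $|g|^2=1$, so $g$ is constant on both. Hence $g(1,-1)=g(1,1)=g(-1,1)\ne0$.

On the line $y=-x$ we have $|g|^2=x^{2k}$, so $g(x,-x)=x^kv$ for a constant vector $v$. This gives $g(-1,1)=-g(1,-1)$, a contradiction. The homogenization of $f$ is the required form.

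(ii) If the least exponent were bounded by $j$, then $k=j!$ would work for all nonnegative ternary forms of degree $2d$. Their cone would be a linear preimage of a cone of SOS forms, and hence a spectrahedral shadow. Scheiderer [17] proved that it is not one when $2d\ge6$. This is the easy direction of the criterion in [4].

(iii) For quartics in at least five variables, the Horn form is an example [12, Section 4]. For the other cases we use the classical bad point argument (see [5]). Let $M$ be the Motzkin form, a nonnegative ternary sextic that is not SOS, and put
$$F=x_4^{2d-6}\,M(x_1-x_4,\ x_2-x_4,\ x_3-x_4).$$
If $F(x^k)$ were SOS, then so would be $M(x_1^k-1,x_2^k-1,x_3^k-1)$. The lowest homogeneous part of its Taylor expansion at $(1,1,1)$ would then be SOS as well. But this part is $k^6M$. ∎

## 7. Conclusions and discussions

Dilation of the support, which turns nonnegative circuit polynomials into sums of squares, does the same for every nonnegative ternary form and every positive definite form. In two variables it gives a complete certificate of nonnegativity without denominators. We leave the following questions open.

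- Does every nonnegative quaternary quartic become SOS after a power substitution? This is the only undecided case of Reznick's question. Our method would need an analogue of Proposition 4.2 along planes.
- Our proof produces one even exponent, and therefore all its multiples. Do all sufficiently large even exponents work for a given ternary form?
- The proof gives no bound on $k$, and by Theorem 1.3(ii) there is none in terms of the degree alone. For integer coefficients, it would be useful to have a bound in terms of the degree and the height.
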